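\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{\large\bfseries The exact minimum number of triangles in balanced tripartite graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider tripartite graphs with parts of size $n$ in which every degree is at least $n+t$, and let $f(n,t)$ be the least number of triangles in such a graph. Bollob\'as, Erd\H{o}s and Szemer\'edi raised the problem of determining $f(n,t)$ in 1975. Fang and Xu recently constructed examples with $(1+\sqrt5)t^3+O(t^2)$ triangles, and proved that $f(n,t)\ge\frac{12}{5}t^3$ for $t\ge2$ and $n\ge18t^6$. We close this gap by proving that
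\[
f(n,t)\ge(1+\sqrt5)t^3
\]
for all integers $t\ge1$ and $n\ge14t$. When $t$ is sufficiently large, we determine $f(n,t)$ exactly for every $n\ge14t$: the construction of Fang and Xu is optimal.
\end{abstract}

\section{Introduction}

Write $\mathcal G_3(n)$ for the set of tripartite graphs whose three parts have size $n$, and $\tau(G)$ for the number of triangles of a graph $G$. Triangles in these graphs can be forced by conditions on densities or on degrees. The densities between the parts that force a triangle were found by Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT06}, and the corresponding counting problem was solved by Baber, Johnson and Talbot~\cite{BJT10}. For degrees, Graver (see~\cite{BES75}) showed that $\delta(G)\ge n+1$ forces a triangle. Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75} then considered the function
\[
f(n,t)=\min\{\tau(G):G\in\mathcal G_3(n),\ \delta(G)\ge n+t\},\qquad 1\le t\le n.
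\]

They showed that $f(n,1)=\min\{4,n\}$, that $f(n,t)\ge t^3$ always holds, and that $f(n,t)\le4t^3$ for $n\ge5t$. They expected the last bound to be sharp. Chen, He, Lo, Luo, Ma and Zhao~\cite{CHLLMZ} obtained the lower bound $n^2(3t-n)/2$, which is attained for even $n\le2t$. Recently Fang and Xu~\cite{FX} showed that $4t^3$ is not the answer. Let $\varphi=(1+\sqrt5)/2=1.6180\ldots$ and
\[
g(t)=2\min\bigl\{\lfloor\varphi t\rfloor(\lfloor\varphi t\rfloor+t)(2t-\lfloor\varphi t\rfloor),\ \lceil\varphi t\rceil t^2\bigr\}.
\]

\begin{theorem}[Fang and Xu~\cite{FX}]\label{thm:FX}
If $t\ge1$ and $n\ge3t+2\lceil\varphi t\rceil$, then
\[
f(n,t)\le g(t)\le(1+\sqrt5)t^3+\Bigl(1+\frac1{\sqrt5}\Bigr)t^2.
\]
If $t\ge2$ and $n\ge18t^6$, then $f(n,t)\ge\frac{12}{5}t^3$.
\end{theorem}

To our knowledge, these are the best previous bounds for large $n$. We show that the upper bound is the correct one. Our first result gives the sharp constant, and it needs $n$ to be only linear in $t$.

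\begin{theorem}\label{thm:lower}
Let $t$ be a positive integer. Then $f(n,t)\ge(1+\sqrt5)t^3$ for all $n\ge14t$. Moreover, $f(n,t)\ge\varphi t^3$ for all $n\ge3t/2$.
\end{theorem}

Thus $f(n,t)=(1+\sqrt5)t^3+O(t^2)$ uniformly for $n\ge14t$. The second assertion improves the lower bounds of~\cite{BES75,CHLLMZ} for $t\ge2$ in the range $5t/2\le n<14t$. Our second result removes the error term when $t$ is large.

\begin{theorem}\label{thm:exact}
There is an integer $t_0$ such that $f(n,t)=g(t)$ for all $t\ge t_0$ and $n\ge14t$.
\end{theorem}

We have not tried to minimize the constant $14$ or to compute $t_0$, and we do not know whether one can take $t_0=1$.

Several ideas come from earlier work. The cyclic orientation and Inequality~\eqref{eq:arc} are standard for this problem; see~\cite{CHLLMZ,DBI,FX}. From Fang and Xu~\cite{FX} we take the plan of applying one local estimate to both cyclic orientations, and the idea of counting triangles that meet the vertices of largest out-degree. They partition the vertex set using strong components, and then select $t$ vertices from each part. We instead share the triangles fractionally between the two orientations (Section~\ref{sec:split}), and select vertices by a single degree threshold given by a stopping rule (Section~\ref{sec:lower}). This proves Theorem~\ref{thm:lower}. Theorem~\ref{thm:exact} follows in Section~\ref{sec:exact} by a stability argument. The only external result used in the proofs is the upper bound in Theorem~\ref{thm:FX}.

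We end the introduction with our notation. Throughout, $G\in\mathcal G_3(n)$ has parts $V_0,V_1,V_2$, indexed modulo three, and $\delta(G)\ge n+t$. \emph{All counts are scaled by $t$.} The \emph{mass} of a vertex set $U$ is $\|U\|=|U|/t$, and we put
\[
d_U(v)=\|U\cap N(v)\|,\quad \bar d_U(v)=\|U\setminus N(v)\|,\quad
T(U)=\frac{\tau(G[U])}{t^3},\quad \int_UF=\frac1t\sum_{u\in U}F(u).
\]
For an edge $uv$, let $k_U(uv)=\|U\cap N(u)\cap N(v)\|$ and $k(uv)=k_{V(G)}(uv)$. Finally, $x_+=\max\{x,0\}$.

\section{A splitting lemma for the proofs of Theorems~\ref{thm:lower} and~\ref{thm:exact}}\label{sec:split}

The lemma of this section divides the triangles of $G$ into two portions that can be estimated separately. Its statement needs some definitions.

Orient all edges between $V_i$ and $V_{i+1}$ towards $V_{i+1}$, and let $N^-(u)$ be the set of in-neighbors of $u$. A \emph{height function} is a function $h\colon V(G)\to\mathbb R$ such that
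\begin{equation}\label{eq:height}
\bar d_{V_{i+1}}(u)\le h(u)\le d_{V_{i-1}}(u)-1\qquad\text{for all $i$ and all $u\in V_i$.}
\end{equation}
In particular, $h(u)\ge0$ and $\|N^-(u)\|\ge1+h(u)$. By the degree condition, $h(u)=\bar d_{V_{i+1}}(u)$ is a height function. If $h$ is a height function, then $h'=n/t-1-h$ is a height function for the reverse orientation. Every arc $(z,u)$, say with $z\in V_i$, satisfies
\begin{equation}\label{eq:arc}
k(zu)\ge d_{V_{i-1}}(z)-\bar d_{V_{i-1}}(u)\ge1+h(z)-h(u).
\end{equation}

Given $h$, fix a list of $V(G)$ in nondecreasing order of height. The \emph{parts} of an initial segment $P$ of this list are the sets $P\cap V_i$. A \emph{threshold} for $P$ is a number $\theta$ such that $h\le\theta$ on $P$ and $h\ge\theta$ outside $P$. An arc $(z,u)$ \emph{enters} $P$ if $z\notin P$ and $u\in P$. Since triangles are directed cycles, a triangle that meets both $P$ and its complement has exactly one arc entering $P$. Let $R$ be the longest initial segment whose parts all have mass at most $7/2$.

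A \emph{weighting} $\omega$ assigns a weight in $[0,1]$ to each triangle of $G$. Let $k_\omega(uv)$ be the total weight of the triangles containing $uv$, divided by $t$. We call $\omega$ \emph{$\Theta$-admissible} for $h$ if
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item\label{A1} $h\le\Theta$ on $R$, and every triangle of $G[R]$ has weight $1$;
\item\label{A2} $k_\omega(zu)\ge1+\min\{h(z),\Theta\}-h(u)$ for every arc $(z,u)$ with $u\in R$.
\end{enumerate}
The same definitions apply to $h'$ with the reverse orientation. We write $R'$ for the corresponding initial segment.

\begin{lemma}\label{lem:split}
Suppose that $n\ge14t$ and $\tau(G)\le15t^3/4$. Let $h$ be a height function and let $\Theta=19/4$. Then there is a weighting $\omega$ such that $\omega$ is $\Theta$-admissible for $h$ and $1-\omega$ is $\Theta$-admissible for $h'$.
\end{lemma}

\begin{proof}
We first bound the heights in $R$ and $R'$.

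\begin{claim}
We have $h\le\Theta$ on $R$ and $h'\le\Theta$ on $R'$.
\end{claim}

\begin{proof}
By symmetry, it is enough to consider $R$. Suppose that some vertex of $R$ has height greater than $\Theta$, and let $X$ consist of the $3t$ vertices that follow $R$ in the list. More than $3(1+\Theta)t^2=69t^2/4$ arcs have their head in $X$. At most $21t^2/2$ of them have their tail in $R$. At most $3t^2$ have their tail in $X$, as $G[X]$ is tripartite. Hence more than $15t^2/4$ arcs enter $R\cup X$. By~\eqref{eq:arc}, each lies in at least $t$ triangles, and no triangle contains two of them. This contradicts $\tau(G)\le15t^3/4$.
\end{proof}

Let $\Delta=n/t-1-2\Theta\ge7/2$. Every vertex $z$ satisfies
\begin{equation}\label{eq:gap}
(h(z)-\Theta)+(h'(z)-\Theta)=\Delta,
\end{equation}
so $R\cap R'=\varnothing$. Put $M=V(G)\setminus(R\cup R')$. Note that $k_R$ and $k_{R'}$ are at most $7/2\le\Delta$ on every edge.

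Give weight $1$ to each triangle that has more vertices in $R$ than in $R'$, weight $0$ to each triangle that has fewer, and weight $1/2$ to each triangle inside $M$. Every remaining triangle has vertices $u\in R$, $v\in R'$ and $z\in M$. There are two types.

If its arcs are $(u,v),(v,z),(z,u)$, choose its weight $\omega\in[0,1]$ so that
\begin{equation}\label{eq:share}
1-\omega\le(h(z)-\Theta)_+/\Delta\quad\text{and}\quad\omega\le(h'(z)-\Theta)_+/\Delta.
\end{equation}
This is possible because the right sides sum to at least $1$ by~\eqref{eq:gap}.

Otherwise the triangle contains exactly one arc $(v,u)$ from $R'$ to $R$, and we treat all triangles on this arc together. Let $\xi=1+\Theta-h(u)\ge1$ and $\xi'=1+\Theta-h'(v)\ge1$. By~\eqref{eq:arc} and~\eqref{eq:gap}, $k(vu)\ge\xi+\xi'+\Delta-1$. Also $k(vu)\ge k_R(vu)+k_{R'}(vu)$. Therefore every arc $(v,u)$ from $R'$ to $R$ satisfies
\[
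k(vu)\ge\max\{\xi,k_R(vu)\}+\max\{\xi',k_{R'}(vu)\}.
\]
So we can weight the triangles on $vu$ with third vertex in $M$ in such a way that $k_\omega(vu)=\max\{\xi,k_R(vu)\}$. Then $k_\omega(vu)\ge\xi$ and $k_{1-\omega}(vu)\ge\xi'$.

Condition~\ref{A1} holds for $\omega$. To check~\ref{A2}, let $(z,u)$ be an arc with $u\in R$. If $z\in R$, then $k_\omega(zu)=k(zu)$ and~\eqref{eq:arc} applies. The case $z\in R'$ was just treated. If $z\in M$, then only the triangles on $zu$ with third vertex in $R'$ can have weight less than $1$. By~\eqref{eq:share} and~\eqref{eq:arc},
\[
k_\omega(zu)\ge k(zu)-(h(z)-\Theta)_+\ge1+\min\{h(z),\Theta\}-h(u).
\]
The verification for $1-\omega$ and $h'$ is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

For a weighting $\omega$, let $W=W_\omega$ be the total weight of all triangles, divided by $t^3$. In view of Lemma~\ref{lem:split}, the main task is the following estimate.

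\begin{theorem}\label{thm:local}
If $n\ge3t/2$ and $\omega$ is $\Theta$-admissible for a height function $h$, then $W_\omega\ge\varphi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower} (assuming Theorem~\ref{thm:local})]
By~\eqref{eq:arc}, the constant weighting $1$ is $\Theta$-admissible for $\Theta=\max h$. This gives the second assertion. Now let $n\ge14t$. We may assume that $\tau(G)\le15t^3/4$. With $\omega$ as in Lemma~\ref{lem:split}, we get $\tau(G)/t^3=W_\omega+W_{1-\omega}\ge2\varphi=1+\sqrt5$.
\end{proof}

Fix $h$, $\Theta$ and $\omega$ as in Theorem~\ref{thm:local}. Subsection~\ref{sub:count} bounds $W$ in terms of an arbitrary initial segment, Subsection~\ref{sub:choose} chooses the segment, and Subsection~\ref{sub:finish} combines the two.

\subsection{Counting triangles meeting an initial segment}\label{sub:count}

Let $P\subseteq R$ be a nonempty initial segment with a threshold $\theta\le\Theta$. Let $A=P\cap V_0$, $B=P\cap V_1$ and $C=P\cap V_2$ have masses $a$, $b$ and $c$, and put
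\[
s=1+a-b,\qquad E=1+a-a^2=(\varphi-a)(a+\varphi-1).
\]
Everything below remains true after a cyclic shift of the parts. For a vertex $v$, let $W(v)=\int_{z\in N^-(v)}k_\omega(zv)$. This is the total weight of the triangles containing $v$, divided by $t^2$, so $W=\int_{v\in V_i}W(v)$ for each $i$.

We begin with two bounds that are effective when $\theta$ is small.

\begin{lemma}\label{lem:small}
\textup{(i)} $W\ge b(1-(a-1)\theta)$. \quad\textup{(ii)} If $b\ge1$, then $W\ge ab(1-\theta)$.
\end{lemma}

\begin{proof}
(i) Let $(z,v)$ be an arc with $v\in B$. By~\ref{A2}, $k_\omega(zv)\ge1+\theta-h(v)$ if $z\notin A$, and $k_\omega(zv)\ge1-h(v)$ if $z\in A$. Since $0\le h(v)\le\theta$,
\[
W(v)\ge(1+h(v))(1+\theta-h(v))-a\theta\ge1+\theta-a\theta.
\]
Now sum over $B$.

(ii) Let $u\in A$ and $y=\bar d_B(u)$, so that $y\le h(u)\le\theta$. Each arc from $u$ to $B$ has $k_\omega\ge1+y-\theta$. Hence
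\[
W(u)\ge(b-y)(1+y-\theta)=b(1-\theta)+y(b-1+\theta-y)\ge b(1-\theta).
\]
Now sum over $A$.
\end{proof}

For the main bound, we count the triangles inside $P$ and those on arcs entering $P$. Define
\[
\ell(u)=(1+\theta-h(u))\,\|N^-(u)\setminus P\|\quad(u\in P),\qquad W^*=T(P)+\int_P\ell.
\]
The \emph{excess} of an arc $(z,u)$ entering $P$ is $k_\omega(zu)-(1+\theta-h(u))$. By~\ref{A2}, it is at least $\min\{h(z),\Theta\}-\theta\ge0$. By~\ref{A1},
\begin{equation}\label{eq:excess}
W=W^*+\frac{\text{sum of all excesses}}{t^2}+\frac{\text{weight of the triangles disjoint from $P$}}{t^3}\ge W^*.
\end{equation}
Let $u\in P$ and $d=\|N^-(u)\cap P\|$. Then $\ell(u)\ge(1+\theta-h(u))(1+h(u)-d)_+$, and so
\begin{equation}\label{eq:ell}
\ell(u)\ge(1+h(u)-d)_+\quad\text{and}\quad\ell(u)\ge(1-d)(1+\theta)+d\,h(u).
\end{equation}

We use the following functions of $u\in A$, $v\in B$ and $w\in C$:
\[
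\gamma=d_C(u),\quad y=\bar d_B(u);\qquad D=1+\bar d_C(v)-d_A(v);\qquad\alpha=d_A(w),\quad\beta=d_B(w).
\]
By~\eqref{eq:height}, we have $h(u)\ge y$, $h(v)\ge\bar d_C(v)$ and $h(w)\ge a-\alpha$.

Let $\lambda,\kappa\in[0,1]$ with $\lambda\ge c-1$, and let $\mu\ge0$. Put $m=a+\lambda(b-1)-\mu a$, and define
\[
\Phi=\ell+(\lambda-\gamma)y+\mu\gamma\ \text{ on }A,\qquad
\Psi=\ell+\alpha\beta+\lambda(b-\beta)-\mu\alpha\ \text{ on }C.
\]
An edge $wu$ with $w\in C$ and $u\in A$ has $k_B(wu)\ge\beta(w)-y(u)$. Therefore $T(P)\ge\int_C\alpha\beta-\int_A\gamma y$. Double counting gives $\int_A\gamma=\int_C\alpha$ and $\int_BD=b(1-a)+\int_Ay+\int_C(b-\beta)$. Combining these three relations, we obtain
\begin{equation}\label{eq:master}
W^*\ge a+\lambda\bigl(b(2-a)-1\bigr)+(c-1)m+\int_A(\Phi-\mu)+\int_B(\ell-\lambda D)+\int_C(\Psi-m).
\end{equation}

We now estimate the three integrands. On $B$, \eqref{eq:ell} gives $\ell\ge D_+$, so $\ell-\lambda D\ge0$. On $A$, we have
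\begin{equation}\label{eq:Phi}
\Phi-\mu\ge
\begin{cases}
(1-\gamma)(1+\theta-\mu)&\text{if }\gamma\le1,\\
(\gamma-1)(\lambda+\mu-\gamma)&\text{if }\gamma\ge1.
\end{cases}
\end{equation}
The first line follows from $\ell\ge(1-\gamma)(1+\theta)+\gamma y$. The second follows from $\ell\ge(\gamma-\lambda)(1+y-\gamma)$, which holds because $0\le\gamma-\lambda\le c-\lambda\le1$. On $C$, the bounds $\ell\ge(1-\beta)(1+\theta)+\beta(a-\alpha)$ and $\ell\ge\kappa(1+a-\alpha-\beta)$ give
\begin{equation}\label{eq:Psi}
\Psi-m\ge
\begin{cases}
(1-\beta)(1+\theta+\lambda-a)+\mu(a-\alpha)&\text{if }\beta\le1,\\
(a-\alpha)(\kappa+\mu-1)+(\beta-1)(\alpha-\kappa-\lambda)&\text{if }\beta\ge1.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:main}
Suppose that $a,b\ge1$. Let $\lambda,\kappa\in[0,1]$ and $\mu=1+\lambda-(\lambda+\kappa)s/a$, and assume that
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=3em]
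\item\label{L1} $\lambda\ge c-1$ and $\lambda+\kappa\le a$;
\item\label{L2} $\lambda+\mu\ge c$;
\item\label{L3} $\theta\ge\mu-1$ and $\theta\ge a-1-\lambda$.
\end{enumerate}
Then $m=\kappa s$, the three integrands in~\eqref{eq:master} are nonnegative, and
\[
W^*\ge a+\lambda E+\bigl((c-1)\kappa-(2-a)\lambda\bigr)s.
\]
\end{lemma}

\begin{proof}
Since $s\le a$, we have $\mu\ge1-\kappa\ge0$. Since $b-1=a-s$, we have $m=\kappa s$ and $\kappa+\mu-1=(\kappa+\lambda)(b-1)/a$. The second expression in~\eqref{eq:Psi} therefore equals
\begin{equation}\label{eq:bilinear}
\frac{\kappa+\lambda}{a}\,(a-\alpha)(b-\beta)+\frac{a-\kappa-\lambda}{a}\,\alpha(\beta-1),
\end{equation}
which is nonnegative for $\beta\ge1$ by~\ref{L1}. The other three expressions in~\eqref{eq:Phi} and~\eqref{eq:Psi} are nonnegative by~\ref{L2} and~\ref{L3}. Finally, substitute $b(2-a)-1=E-(2-a)s$ into~\eqref{eq:master}.
\end{proof}

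\subsection{Choosing the initial segment}\label{sub:choose}

As $13/8>\varphi$, we only need to consider the case $W<13/8$.

\begin{lemma}\label{lem:stop}
Suppose that $W<13/8$. After a cyclic shift of the parts, there is an initial segment $P\subseteq R$ such that
\[
1<a\le2,\qquad\max\{a,3-a\}\le b\le a+1,\qquad c\le3-a,
\]
and $c=3-a$ unless $b=a+1$.
\end{lemma}

\begin{proof}
For an initial segment $P$ with $p_i=\|P\cap V_i\|$, consider the four inequalities
\begin{equation}\label{eq:stop}
p_i-\max\{1,p_{i-1}\}\le1\quad(i=0,1,2),\qquad \min_{i\ne j}\,(p_i+p_j)\le3.
\end{equation}
They are strict for $P=\varnothing$, while the last left side is at least $3$ for $P=V(G)$. Each left side is a multiple of $1/t$, and it grows by at most $1/t$ when a vertex is added. So there is a shortest $P$ for which one of the four is an equality, and all four hold for this $P$.

Shift the parts so that $B$ is a largest part of $P$. Then $a+c\le3$ and $a\le1+\max\{1,c\}$, which give $a\le2$. Hence $b\le3$ and $P\subseteq R$. By Lemma~\ref{lem:small}(i),
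\begin{equation}\label{eq:thin}
p_{i-1}\le1\quad\text{implies}\quad p_i\le W<2.
\end{equation}
Suppose that $p_i=1+\max\{1,p_{i-1}\}$ for some $i$. By~\eqref{eq:thin}, $p_{i-1}>1$, so $p_i=p_{i-1}+1$ and $p_{i-1}+p_i>3$. The last inequality in~\eqref{eq:stop} then forces $p_{i+1}<p_i$. Thus $b=p_i=a+1$ and $a>1$, as required.

Otherwise $a+c=3$. Here too $a>1$, since $a\le1$ would give $b\ge c\ge2$, contrary to~\eqref{eq:thin}. The bounds on $b$ follow from the choice of $B$ and~\eqref{eq:stop}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{sub:finish}

For $4/3\le a\le1.9$, define
\[
\psi(a)=
\begin{cases}
\min\{1+1/a,\ a+E/\varphi\}&\text{if }a\le\varphi,\\
a+E/\varphi^2&\text{if }a\ge\varphi.
\end{cases}
\]
The strictly concave function $a+E/\varphi$ equals $\varphi$ at $a=1$ and at $a=\varphi$. The strictly concave function $a+E/\varphi^2$ equals $\varphi$ at $a=\varphi$ and at $a=2$. Hence $\psi$ is continuous and $\psi(a)\ge\varphi$, with equality only at $a=\varphi$. Theorem~\ref{thm:local} therefore follows from the next lemma.

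\begin{lemma}\label{lem:cases}
Suppose that $W<13/8$, and let $P$ be as in Lemma~\ref{lem:stop}. Then $4/3\le a\le1.9$ and $W\ge\psi(a)$.
\end{lemma}

\begin{proof}
Let $\theta=\max_Ph$. By Lemma~\ref{lem:stop}, we have $0\le s\le\min\{1,2a-2\}$ and $(c-1)s=(2-a)s$. Since $c\le3-a$, Conditions~\ref{L1} and~\ref{L2} follow from
\begin{equation}\label{eq:cond}
\lambda\ge2-a,\qquad\lambda+\kappa\le a,\qquad2a\lambda-(\lambda+\kappa)s\ge a(2-a).
\end{equation}
When $\kappa=\lambda$, the last inequality reads $2\lambda(b-1)\ge a(2-a)$. If $\lambda,\kappa\in[0,1]$ satisfy~\eqref{eq:cond} and~\ref{L3}, then Lemma~\ref{lem:main} gives
\begin{equation}\label{eq:bound}
W\ge a+\lambda E+(2-a)(\kappa-\lambda)s.
\end{equation}
Note that $\mu-1\le\lambda$. We distinguish four cases, and show that the first two are impossible.

\medskip\noindent\textbf{Case 1: $a\le4/3$.}
Put $r=a-1\le1/3$, $\lambda=1-r$ and $\kappa=2r$. Then~\eqref{eq:cond} holds because $\lambda+\kappa=a$ and $s\le2r\le\lambda$. Also $a-1-\lambda<0$ and $\mu-1=1-r-s$. We shall use $2-3r+6r^2=13/8+6(r-1/4)^2\ge13/8$.

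If $\theta\ge1-r-s$, then~\ref{L3} holds. By~\eqref{eq:bound} and $s\le2r$,
\[
W\ge2-r+r^3-(1-r)(1-3r)s\ge2-3r+8r^2-5r^3\ge2-3r+6r^2\ge13/8.
\]
If $\theta<1-r-s$, then Lemma~\ref{lem:small}(i) gives $W\ge(2+r-s)(1-r+r^2+rs)$. This expression is concave in $s\in[0,2r]$. Its values at the endpoints are $2-r+r^2+r^3\ge5/3$ and $2-3r+7r^2-3r^3\ge2-3r+6r^2$. In both situations $W\ge13/8$, a contradiction.

\medskip\noindent\textbf{Case 2: $a\ge1.9$.}
A cyclic shift of Lemma~\ref{lem:small}(i) gives $W\ge a(1-(c-1)\theta)\ge a(1-\theta/10)$, so $\theta>1$. Take $\lambda=\kappa=1/5$. Then~\ref{L3} holds, and~\eqref{eq:cond} holds because $2\lambda(b-1)\ge0.36>a(2-a)$. As $E\ge-1$, \eqref{eq:bound} gives $W\ge1.7$, a contradiction.

\medskip\noindent\textbf{Case 3: $4/3\le a\le\varphi$.}
Take
\[
\lambda=\kappa=\max\Bigl\{2-a,\ \frac1\varphi,\ \frac{a(2-a)}{2(b-1)}\Bigr\}.
\]
Since $a\ge4/3$ and $b-1\ge2-a$, we have $\lambda\le a/2$. Thus~\eqref{eq:cond} holds. Also $a-1-\lambda\le0$. If $\theta\ge\mu-1$, then~\eqref{eq:bound} and $E\ge0$ give $W\ge a+E/\varphi\ge\psi(a)$.

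Suppose that $\theta<\mu-1=\lambda(1-2s/a)$. Then $s<a/2$. The maximum defining $\lambda$ is not attained by its third term, for in that case $\mu-1=2-a-\lambda\le0$. Hence $\lambda\le1/a$, and Lemma~\ref{lem:small}(i) gives
\[
W\ge(1+a-s)\Bigl(1-\frac{(a-1)(a-2s)}{a^2}\Bigr).
\]
This expression is concave in $s\in[0,a/2]$, with values $1+1/a$ and $1+a/2$ at the endpoints. Since $1+a/2>13/8>W$, we get $W\ge1+1/a\ge\psi(a)$.

\medskip\noindent\textbf{Case 4: $\varphi\le a\le1.9$.}
By Lemma~\ref{lem:small}(ii),
\[
\theta>1-\frac{13}{8ab}\ge1-\frac{13}{8a^2}>0.37.
\]
The convex function $a+13/(8a^2)$ is less than $2.36$ at both $\varphi$ and $1.9$, so also $\theta>a-1.36$. Thus the second inequality in~\ref{L3} holds for every $\lambda\ge0.36$.

Suppose first that $a\ge1.7$ or $s\le0.8$. Take $\lambda=\kappa=\varphi^{-2}=2-\varphi=0.3819\ldots$. If $a\ge1.7$, then $2\lambda(b-1)>0.53>a(2-a)$. If $s\le0.8$, then $b-1>0.818$ and $2\lambda(b-1)>0.62>a(2-a)$. So~\eqref{eq:cond} holds. In both situations $b\ge1.7$, and hence $\theta>1-13/(8ab)>0.4>\mu-1$. Now~\eqref{eq:bound} gives $W\ge\psi(a)$.

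Suppose finally that $a<1.7$ and $s>0.8$. Then $-0.19<E\le0$. Take $\lambda=1/2$ and $\kappa=1/2-E/s\in[1/2,3/4]$. Then~\eqref{eq:cond} holds because
\[
2a\lambda-(\lambda+\kappa)s=a-s+E\ge a-1+E=a(2-a).
\]
Moreover, $\mu-1\le1/2-s/a<0.1<\theta$. By~\eqref{eq:bound}, $W\ge a+(a-3/2)E\ge a+E/\varphi^2=\psi(a)$.
\end{proof}

This proves Theorem~\ref{thm:local}, and with it Theorem~\ref{thm:lower}.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

The upper bound is given by Theorem~\ref{thm:FX}. Suppose that the lower bound fails. Then there is a sequence of graphs $G\in\mathcal G_3(n)$ with $t\to\infty$, $n\ge14t$, $\delta(G)\ge n+t$ and $\tau(G)<g(t)$. All $o(1)$ terms refer to this sequence and are uniform over the vertices concerned. We always assume that $t$ is sufficiently large.

Let $q_1=\lfloor\varphi t\rfloor/t$ and $q_2=\lceil\varphi t\rceil/t$. Apply Lemma~\ref{lem:split}, and reverse the orientation if necessary. We obtain a height function $h$ and a $\Theta$-admissible weighting $\omega$, where $\Theta=19/4$, such that
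\begin{equation}\label{eq:assume}
W<\frac{g(t)}{2t^3}=\min\{q_1(q_1+1)(2-q_1),\ q_2\}\le\varphi+\frac{0.724}{t}.
\end{equation}
The last inequality comes from Theorem~\ref{thm:FX}. In Subsection~\ref{sub:structure}, we describe $R$ up to a set of mass $o(1)$. In Subsection~\ref{sub:exact}, we use the fact that masses are multiples of $1/t$ to contradict~\eqref{eq:assume}.

\subsection{The approximate structure}\label{sub:structure}

We say that \emph{almost all} vertices of a set have a property if the exceptions have mass $o(1)$. By Markov's inequality, if $F\ge0$ and $\int_UF=o(1)$, then $F=o(1)$ at almost all vertices of $U$. In this subsection, $P$ is the segment from Lemma~\ref{lem:stop} and $\theta=\max_Ph$.

\begin{claim}\label{clm:sizes}
We have $a=\varphi+o(1)$, $s=o(1)$ and $\theta\ge\varphi-1-o(1)$.
\end{claim}

\begin{proof}
The first statement follows from Lemma~\ref{lem:cases}, \eqref{eq:assume} and the properties of $\psi$. Thus $b=\varphi^2-s+o(1)$ with $0\le s\le1$. By Lemma~\ref{lem:small}(ii),
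\[
\theta\ge1-1/b-o(1)\ge\varphi-1-s/4-o(1).
\]
Take $\lambda=0.6$ and $\kappa=0.7$. Then~\eqref{eq:cond} holds, since $1.2a-1.3>0.63>a(2-a)$. Condition~\ref{L3} holds, since $\mu-1\le0.6-0.8s$ and $a-1-\lambda<0.02$. By~\eqref{eq:bound}, $W\ge\varphi+(2-a)s/10-o(1)$. Hence $s=o(1)$, and the bound on $\theta$ follows.
\end{proof}

\begin{claim}\label{clm:core}
There are sets $A_0\subseteq A$, $B_0\subseteq B$ and $C_0\subseteq C$, of masses $\varphi+o(1)$, $\varphi^2+o(1)$ and $1+o(1)$, on which $h$ equals $o(1)$, $\varphi-1+o(1)$ and $o(1)$, respectively. The triangles not contained in $K=A_0\cup B_0\cup C_0$ have total weight $o(t^3)$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:main} with $\lambda=\kappa=0.4$. Its hypotheses hold because $\mu=1.4+o(1)$, $c<1.39$ and $\theta>0.61$. The bound it gives is $\varphi+o(1)$. Hence each of the three nonnegative integrands in~\eqref{eq:master} is $o(1)$ at almost all vertices of its domain.

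Let $u\in A$ satisfy $\Phi-\mu=o(1)$. By~\eqref{eq:Phi}, $\gamma=1+o(1)$. Then~\eqref{eq:ell} gives $\ell\ge h-o(1)$. As $y\le h$, it follows that $\Phi-\mu\ge\lambda h-o(1)$. So $h(u)=o(1)$ and $y(u)=o(1)$. Let $A_0$ be the set of these vertices. In particular, $\int_A\gamma=a+o(1)$ and $\int_Ay=o(1)$.

The last estimate shows that almost all $v\in B$ satisfy both $d_A(v)=a-o(1)$ and $\ell-\lambda D=o(1)$. Let $B_0$ be the set of these vertices. Since $\ell\ge D_+$, both $\ell$ and $D$ are $o(1)$ on $B_0$. By~\eqref{eq:height} and~\eqref{eq:ell},
\[
d_A(v)-1+D\le h(v)\le d_A(v)-1+\ell,
\]
so $h=\varphi-1+o(1)$ on $B_0$.

Let $w\in C$ satisfy $\Psi-m=o(1)$. By~\eqref{eq:Psi} and~\eqref{eq:bilinear}, the pair $(\alpha,\beta)$ is within $o(1)$ of $(a,1)$ or of $(0,b)$. Let $C_0$ consist of the vertices of the first kind. From $\int_C\alpha=\int_A\gamma=a+o(1)$, we get $\|C_0\|=1+o(1)$. On $C_0$ we have $\ell=\Psi-m+o(1)=o(1)$, and hence $h=o(1)$ by~\eqref{eq:ell}.

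Each vertex of $C_0$ has neighborhoods of masses $\varphi+o(1)$ in $A_0$ and $1+o(1)$ in $B_0$, and $\bar d_B=o(1)$ on $A_0$. Thus $T(K)\ge\varphi-o(1)$. The triangles inside $K$ have weight $1$, so the last statement follows from~\eqref{eq:assume}.
\end{proof}

\begin{claim}\label{clm:light}
There is a set $L\subseteq R\cap V_2$ of mass $5/2+o(1)$ such that $h=\varphi+o(1)$ on $L$ and $\|R\setminus(K\cup L)\|=o(1)$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:core}, almost all $u\in R\setminus K$ satisfy $W(u)=o(1)$. Let $L$ be the set of these vertices. Since $R\ne V(G)$, some part of $R$ has mass $7/2-o(1)$, and so $L\ne\varnothing$.

Let $u\in L$. Almost all in-neighbors $z$ of $u$ have $k_\omega(zu)=o(1)$. By~\ref{A2} and $h(u)\le\Theta$, they satisfy $h(z)\le h(u)-1+o(1)$, and in particular they lie in $R$. Hence there is a set $I(u)\subseteq N^-(u)\cap(K\cup L)$ such that
\begin{equation}\label{eq:I}
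\|I(u)\|\ge1+h(u)-o(1)\quad\text{and}\quad h\le h(u)-1+o(1)\text{ on }I(u).
\end{equation}
As heights are nonnegative, $h(u)\ge1-o(1)$ and $\|I(u)\|\ge2-o(1)$.

If $u$ has the least height in $L$, then $I(u)\subseteq K$. The sets $A_0$ and $C_0$ are too small to contain $I(u)$, so $I(u)\subseteq B_0$. By~\eqref{eq:I}, $h(u)\ge\varphi-o(1)$. Therefore $h\ge\varphi-o(1)$ on all of $L$.

Suppose that $u\in L\cap V_0$. Since $\|I(u)\|\le7/2$, \eqref{eq:I} gives $h\le3/2+o(1)$ on $I(u)$. As $3/2<\varphi$, this forces $I(u)\subseteq C_0$, which is impossible. So $L\cap V_0=\varnothing$. A vertex $u\in L\cap V_1$ would now have $I(u)\subseteq A_0$, which is also impossible. Hence $L\subseteq V_2$, and every $u\in L$ has $I(u)\subseteq B_0$. By~\eqref{eq:I}, $h(u)\le\varphi^2-1+o(1)=\varphi+o(1)$. Finally, the part of $R$ with mass $7/2-o(1)$ must be $R\cap V_2$, so $\|L\|=5/2+o(1)$.
\end{proof}

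\subsection{Completing the proof}\label{sub:exact}

From now on, let $\theta=5/4$ and $P=\{u:h(u)\le\theta\}$. The notation of Subsection~\ref{sub:count} refers to this new segment. By Claims~\ref{clm:core} and~\ref{clm:light}, we have $K\subseteq P\subseteq R\setminus L$, and
\[
a=\varphi+o(1),\qquad b=\varphi^2+o(1),\qquad c=1+o(1),\qquad s=o(1).
\]

\begin{claim}\label{clm:b}
We have $b\ge a+1$.
\end{claim}

\begin{proof}
Otherwise $s\ge1/t$. Take $\kappa=0$ and $\lambda=1/(a+\varphi-1)=1/\sqrt5+o(1)$, so that $a+\lambda E=\varphi$. Since $\mu=1+\lambda+o(1)$, Lemma~\ref{lem:main} applies and gives
\[
W^*\ge\varphi-(2-a)\lambda s\ge\varphi-0.171s.
\]
We show that each $w\in L$ contributes to the remaining terms of~\eqref{eq:excess}. Write $\alpha=d_A(w)$. Every arc from $w$ to $A$ enters $P$ and has excess at least $h(w)-5/4>0.366$. If $\alpha\ge s$, these excesses sum to at least $0.366st$.

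Suppose that $\alpha<s$. By~\eqref{eq:height}, $\|N^-(w)\|\ge1+a-\alpha$, so $\|N^-(w)\setminus B\|\ge s-\alpha$. For $z\in N^-(w)\setminus B$, Condition~\ref{A2} gives $k_\omega(zw)\ge9/4-h(w)>0.6$. At most $\alpha t=o(t)$ triangles on $zw$ meet $P$. So the triangles that contain $w$ and are disjoint from $P$ have total weight at least $0.366(s-\alpha)t^2$.

In either case, $w$ contributes at least $0.366s/t$ to $W-W^*$. Distinct vertices of $L\subseteq V_2$ use distinct arcs and distinct triangles. Hence $W-W^*\ge0.366s\|L\|\ge0.91s$. Therefore $W\ge\varphi+0.739/t$, contrary to~\eqref{eq:assume}.
\end{proof}

\begin{claim}\label{clm:a}
We have $a\ge q_2$.
\end{claim}

\begin{proof}
Otherwise $a\le q_1<\varphi$. Let $Z=\{z\in V_0\setminus A:h(z)\le2\}$. Each $z\in Z$ has $d_B(z)\ge b-2>0.6$, and each arc from $z$ to $B$ has $k_\omega\ge1$. Thus $W(z)>0.6$, and Claim~\ref{clm:core} gives $\|Z\|=o(1)$.

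Fix $v\in B$. Write $x=h(v)$, $Y=N^-(v)\setminus A$ and $e=\|Y\|$, so that $e\ge1+x-a$. We first show that
\begin{equation}\label{eq:average}
\int_{z\in Y}k_\omega(zv)\ge ae.
\end{equation}
If $x\le0.63$, then every $z\in Y$ has $k_\omega(zv)\ge9/4-x\ge1.62>a$. If $x>0.63$, then $e>0.01$, and every $z\in Y\setminus Z$ has $k_\omega(zv)\ge3-x\ge7/4$. Since $\|Z\|=o(1)$, \eqref{eq:average} follows in this case too.

If $x\ge1$, then~\eqref{eq:average} gives $W(v)\ge a(2-a)$. If $x<1$, we also use $k_\omega(zv)\ge1-x$ for the in-neighbors $z\in A$, and obtain
\begin{align*}
W(v)&\ge(1-x)\|N^-(v)\|+(a-1+x)e\\
&\ge(1-x)(1+x)+(a-1+x)(1+x-a)=a(2-a).
\end{align*}
Summing over $B$ and using Claim~\ref{clm:b}, we get $W\ge a(a+1)(2-a)$. This cubic is decreasing on $[3/2,2]$, so $W\ge q_1(q_1+1)(2-q_1)$, contrary to~\eqref{eq:assume}.
\end{proof}

If $c\le1$, a cyclic shift of Lemma~\ref{lem:small}(i) gives $W\ge a\ge q_2$, contrary to~\eqref{eq:assume}. Hence $c\ge1+1/t$. We now apply~\eqref{eq:master} directly, with
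\[
\lambda=0.1,\qquad\kappa=0.5,\qquad\mu=c-\lambda=0.9+o(1).
\]
Both expressions in~\eqref{eq:Phi} and the first expression in~\eqref{eq:Psi} are nonnegative. For $\beta\ge1$, the second expression in~\eqref{eq:Psi} is at least
\[
0.4(a-\alpha)+(\beta-1)(\alpha-0.6).
\]
This is nonnegative if $\alpha\ge0.6$. If $\alpha<0.6$, then $a-\alpha>1$, while $\alpha\ge a-\theta>0.368$ and $\beta-1<1.7$. In that case it is at least $0.4-1.7\cdot0.232>0$. So all three integrands in~\eqref{eq:master} are nonnegative.

Here $m=\lambda(a+b-1)-a(c-1)=\varphi/5+o(1)>0.3$. By Claims~\ref{clm:b} and~\ref{clm:a}, $b(2-a)-1\ge E\ge-3(a-\varphi)$. Thus~\eqref{eq:master} gives
\[
W\ge a-0.3(a-\varphi)+\frac{0.3}{t}=0.7a+0.3\Bigl(\varphi+\frac1t\Bigr)\ge q_2.
\]
This contradicts~\eqref{eq:assume} and proves Theorem~\ref{thm:exact}.\qed

\section*{Declaration of AI use}

This paper was written by an AI system. None of its proofs relies on computer calculation.

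\end{document}
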